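\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, geometry}
\usepackage[T1]{fontenc}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}
\newcommand{\Cd}{\mathcal{C}^\dagger}
\newcommand{\dd}{d^\dagger}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\wt}{\widetilde}

\title{Universality of fine curve graphs and of their Gromov boundaries}
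\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fine curve graph of a closed orientable surface of positive genus is a universal hyperbolic space: after rescaling, every separable Gromov hyperbolic space embeds in it with bounded additive error. Every non-empty open subset of its Gromov boundary contains a quasisymmetric copy of every bounded separable metric space. It follows that the graph embeds coarsely in no Hilbert space, no reflexive Banach space and no CAT(0) space. In genus at least two we also show that, near the identity, the uniform distance between homeomorphisms can be recovered up to a bounded factor from their action on two boundary points.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $S$ be a closed connected oriented surface of genus $g\geq 1$. Bowden, Hensel and Webb defined the \emph{fine curve graph} $\Cd(S)$ in order to construct quasi-morphisms on groups of homeomorphisms and diffeomorphisms of $S$ \cite{BHW22}. It has one vertex for each essential simple closed curve, isotopic curves being kept distinct, and its edges record disjointness. On the torus, adjacent curves are allowed one common point.

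This graph is Gromov hyperbolic \cite{BHW22}, as is the classical curve graph \cite{MM99}. The curve graph, however, is a rather special hyperbolic space. For instance, its asymptotic dimension is finite \cite{BF08}. It is natural to ask which properties of the fine curve graph go beyond hyperbolicity.

So far this question has mostly been approached through the Gromov boundary. Boundary points were constructed from foliations and laminations in \cite{BHW24}. Long and Tan proved that $\partial\Cd(S)$ is non-compact for $g\geq2$, and path connected and linearly connected for $g\geq 3$ \cite{LT24}. Jia and Long then found topological cubes of every finite dimension in the boundary, and deduced that $\Cd(S)$ has infinite asymptotic dimension \cite{JL26}.

In this paper we determine, up to rescaling and bounded error, all the metric spaces that occur inside the fine curve graph. Such a space must be hyperbolic, and it must have a countable \emph{net}, that is, a countable subset within bounded distance of every point (Lemma \ref{lem_near}). Our main result says that there is no other restriction.

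\begin{theorem}[Universality]\label{thm_main}
Let $S$ be a closed connected oriented surface of genus $g\geq1$. There are constants $\delta_0>0$ and $C>0$, depending only on $S$, such that every separable $\delta_0$-hyperbolic metric space $X$ admits a map $F\colon X\to\Cd(S)$ with
\[
\big|\dd\big(F(x),F(y)\big)-d_X(x,y)\big|\leq C\qquad\text{for all }x,y\in X.
\]
Moreover, all the curves $F(x)$ can be taken in one prescribed isotopy class.
\end{theorem}

The space $X$ need not be geodesic, proper or finite-dimensional, and every hyperbolic space becomes $\delta_0$-hyperbolic after rescaling. The rescaling cannot be avoided (Remark \ref{rem_scale}). By the last assertion, the whole of $X$ fits above a single vertex of the classical curve graph.

\begin{corollary}\label{cor_char}
A geodesic metric space embeds quasi-isometrically in $\Cd(S)$ if and only if it is Gromov hyperbolic and has a countable net. In particular, the fine curve graphs of any two closed oriented surfaces of positive genus embed quasi-isometrically in each other.
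\end{corollary}

Two earlier embedding theorems are close to this one. Bonk and Schramm showed that a geodesic hyperbolic space of bounded growth at some scale embeds, after rescaling and with bounded error, in some $\mathbb{H}^n$ \cite{BS00}. Leininger and Schleimer showed that each $\mathbb{H}^n$ embeds quasi-isometrically in the curve graph of some surface \cite{LS14}. In both results the source is finite-dimensional and the target grows with it. In Theorem \ref{thm_main}, one surface and one constant serve for all $X$.

The same construction describes the subsets of the boundary, equipped with a visual metric $\rho_{o,b}$. We write $\asymp$ for equality up to a bounded factor.

\begin{theorem}\label{thm_boundary}
There is $\alpha>0$, depending only on $S$ and $b$, with the following property. For every bounded separable metric space $Z$ and every non-empty open set $U\subset\partial\Cd(S)$, there is a map $e\colon Z\to U$ with
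\[
\rho_{o,b}\big(e(z),e(z')\big)\asymp d_Z(z,z')^{\alpha}\qquad\text{for all }z,z'\in Z.
\]
Consequently, a metric space embeds quasisymmetrically in $\partial\Cd(S)$ if and only if it is bounded and separable.
\end{theorem}

In Section \ref{sec-2} we follow the scheme of \cite{BS00} and encode a hyperbolic space by a bounded metric space, which we place in the Banach space $C[0,1]$. In Section \ref{sec-3} we bound distances in $\Cd(S)$ from below, using Hempel's covering argument \cite{Hem01} and the minimality of pseudo-Anosov foliations, in the spirit of the Target Lemma of \cite{BHW24}.

The central step is the distance formula of Section \ref{sec-4}. A continuous function $u$ defines a shear along one invariant foliation of a pseudo-Anosov map with dilatation $\lambda$. We show that this shear bends the axis of the map after $\log_\lambda(1/\|u\|_\infty)$ periods, up to an error that is \emph{independent of the modulus of continuity of $u$}. It is this uniformity that allows infinitely many dimensions. The idea of sliding along a foliation is present in \cite{LS14}. Shears indexed by $C[0,1]$ were used by Mann and Rosendal to embed that space coarsely in $\homeo_0(S)$ \cite{MR18}, although their subgroup has bounded orbits in $\Cd(S)$.

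Section \ref{sec-5} contains the proofs of the results above, and of the following consequence.

\begin{theorem}\label{thm_coarse}
Every separable metric space embeds coarsely in $\Cd(S)$. Hence $\Cd(S)$ does not embed coarsely in a Hilbert space, in $L^1$, in any reflexive Banach space, or in any $\mathrm{CAT}(0)$ space.
\end{theorem}

Thus the hyperbolicity of the fine curve graph cannot be improved to a CAT(0) or cubical model, even if one gives up the group action. We also obtain a uniform embedding theorem for the surviving curve graphs of punctured surfaces (Corollary \ref{cor_punctured}).

Finally, Section \ref{sec-6} extends the distance formula from shears to all homeomorphisms close to the identity. This explains the size of the boundary: the visual metric records the uniform metric of the homeomorphism group.

\begin{theorem}\label{thm_action}
Suppose that $g\geq2$. Let $\varphi$ be a pseudo-Anosov homeomorphism of $S$, with flat metric $D$, dilatation $\lambda$, translation length $\tau$ on $\Cd(S)$, and fixed points $\xi^\pm\in\partial\Cd(S)$. Put $\alpha=\tau\log b/\log\lambda$. There is a neighbourhood $V$ of the identity in $\homeo(S)$ such that, for $f_1,f_2\in V$,
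\[
\rho_{o,b}\big(f_1^{-1}\xi^+,f_2^{-1}\xi^+\big)+\rho_{o,b}\big(f_1^{-1}\xi^-,f_2^{-1}\xi^-\big)
\asymp\Big(\sup_{x\in S}D\big(f_1(x),f_2(x)\big)\Big)^{\alpha}.
\]
\end{theorem}

This is a quantitative form, near the identity, of the description of the stabilisers of $\xi^\pm$ in \cite{BHW24} and of the metric weak proper discontinuity found by Choi \cite{Cho25} and by Hensel and Le Roux \cite{HL25}. Our proof does not use those results.

\section{Gromov hyperbolic spaces and function spaces}\label{sec-2}

\subsection{Definitions.}
We refer to \cite{BH99,DSU17} for background. The \emph{Gromov product} in a metric space $(X,d)$ is
\[
\langle x,y\rangle_o=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big).
\]
It lies between $0$ and $\min\{d(o,x),d(o,y)\}$. The space is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq_hyp}
\langle x,z\rangle_o\geq\min\{\langle x,y\rangle_o,\langle y,z\rangle_o\}-\delta
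\end{equation}
for all $o,x,y,z$. Equivalently, any four points satisfy
\begin{equation}\label{eq_four}
d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta.
\end{equation}

The product extends to the Gromov boundary $\partial X$. If $x_n\to\xi$ and $y_n\to\eta$, then $\liminf_n\langle x_n,y_n\rangle_o$ differs from $\langle\xi,\eta\rangle_o$ by an amount bounded in terms of $\delta$. For $b>1$ close enough to $1$, the boundary carries a \emph{visual metric} satisfying
\begin{equation}\label{eq_visual}
\rho_{o,b}(\xi,\eta)\asymp b^{-\langle\xi,\eta\rangle_o}.
\end{equation}
An isometry $f$ acts on $(\partial X,\rho_{o,b})$ by a bi-Lipschitz map, with constant controlled by $d(o,fo)$.

Suppose that $X$ is geodesic and hyperbolic, and let $f$ be a \emph{loxodromic} isometry. This means that the numbers $s_n=d(o,f^no)$ satisfy $\tau=\lim s_n/n>0$. The orbit of $o$ is then a quasi-geodesic, so the Morse lemma gives $K$ with $s_m+s_n-K\leq s_{m+n}\leq s_m+s_n$. Applying Fekete's lemma to $(s_n)$ and to $(K-s_n)$, we obtain
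\begin{equation}\label{eq_lox}
\tau n\leq d(o,f^no)\leq\tau n+K\qquad(n\geq0).
\end{equation}

\subsection{Branching of rays.}
Call a sequence $(x_n)_{n\geq0}$ a \emph{$(\tau,K)$-ray} if $d(o,x_0)\leq K$ and $\big|d(x_m,x_n)-\tau|m-n|\big|\leq K$ for all $m,n$. We record the standard fact that two such rays form a tripod, up to bounded error.

\begin{lemma}\label{lem_rays}
Let $(x_n)$ and $(y_n)$ be $(\tau,K)$-rays in a $\delta$-hyperbolic space, with limits $\xi$ and $\eta$. There is $T\in[0,\infty]$, their \emph{branching time}, such that
\[
d(x_m,y_n)=\tau\big(m+n-2\min\{m,n,T\}\big)+O(1)
\quad\text{and}\quad
\langle\xi,\eta\rangle_o=\tau T+O(1).
\]
The errors are bounded by a constant $K'$ depending only on $\delta$ and $K$. In particular,
\begin{equation}\label{eq_test}
d(x_n,y_n)\leq2\ \Longrightarrow\ T\geq n-\frac{K'+2}{2\tau},
\qquad\quad
d(x_n,y_n)>K'\ \Longrightarrow\ T<n.
\end{equation}
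\end{lemma}

\begin{proof}
Put $G_j=\langle x_j,y_j\rangle_o$. For $j\geq m,n$ we have $\langle x_m,x_j\rangle_o=\tau m+O(1)$ and $\langle y_n,y_j\rangle_o=\tau n+O(1)$. Hence \eqref{eq_hyp} gives
\begin{align*}
\langle x_m,y_n\rangle_o&\geq\min\{\tau m,\,G_j,\,\tau n\}-O(1),\\
G_j&\geq\min\{\tau m,\,\langle x_m,y_n\rangle_o,\,\tau n\}-O(1).
\end{align*}
Since also $\langle x_m,y_n\rangle_o\leq\tau\min\{m,n\}+O(1)$, it follows that
\[
\langle x_m,y_n\rangle_o=\min\{\tau m,\tau n,G_j\}+O(1).
\]
Define $T$ by $\tau T=\liminf_j G_j$. Both formulas follow, and \eqref{eq_test} comes from the case $m=n$ of the first.
\end{proof}

\subsection{Encoding by functions.}
Let $E$ be the Banach space of continuous functions $u\colon[0,1]\to\mathbb{R}$ with $u(0)=u(1)=0$, equipped with the supremum norm. Let $\BB$ be its closed unit ball.

\begin{lemma}\label{lem_BM}
Every separable metric space of diameter at most $1$ embeds isometrically in $\BB$.
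\end{lemma}

\begin{proof}
By the Banach--Mazur theorem, every separable metric space embeds isometrically in $C[\frac13,\frac23]$. Extending functions affinely over the two remaining intervals embeds this space isometrically in $E$. It remains to translate one point of the image to $0$.
\end{proof}

\begin{lemma}\label{lem_encode}
Let $X$ be a countable $\delta$-hyperbolic space, let $p\in X$, and let $a>1$ satisfy $a^\delta\leq2$. There are functions $u_x\in\BB$, for $x\in X$, such that
\[
\tfrac14\,a^{-\langle x,y\rangle_p}\leq\|u_x-u_y\|\leq a^{-\langle x,y\rangle_p}\qquad\text{whenever }x\neq y.
\]
\end{lemma}

\begin{proof}
Put $q(x,y)=a^{-\langle x,y\rangle_p}$ for $x\neq y$, and $q(x,x)=0$. By \eqref{eq_hyp} we have $q(x,z)\leq2\max\{q(x,y),q(y,z)\}$. Frink's lemma states that for such a symmetric function there is a metric $\varrho$ with $q/4\leq\varrho\leq q$; see \cite{Fri37} or \cite[\S2.2]{BuS07}. As $q\leq1$, we can apply Lemma \ref{lem_BM} to $(X,\varrho)$.
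\end{proof}

\section{Fine curve graph and finite covers}\label{sec-3}

\subsection{Fine curve graph.}
A \emph{curve} is the image of a topological embedding $S^1\to S$ that is not null-homotopic. Two distinct curves are adjacent in $\Cd(S)$ if they are disjoint or, when $g=1$, if they have at most one common point. We write $\dd$ for the path metric. The graph is connected and hyperbolic \cite{BHW22}, and $\homeo(S)$ acts on it by isometries.

\begin{remark}
One may prefer to allow only smooth curves, as in \cite{LT24}, where $g\geq2$. Every curve is disjoint from an isotopic smooth curve, and the interior vertices of a path can be smoothed without losing disjointness. So the smooth graph is an isometrically embedded net in ours, and our embedding results hold for it too.
\end{remark}

\begin{lemma}\label{lem_near}
Fix a metric on $S$ inducing its topology. For each curve $o$ there is $\varepsilon\in(0,1]$ such that $\dd(o,fo)\leq2$ whenever $f\in\homeo(S)$ moves every point by at most $\varepsilon$. Moreover, $\Cd(S)$ has a countable net.
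\end{lemma}

\begin{proof}
Choose a curve disjoint from $o$, and take $\varepsilon$ smaller than its distance to $o$ in $S$. This proves the first claim. For the second, the parametrised curves form a separable metric space under the uniform distance. It is covered by the open sets $\{\beta:\beta\cap\gamma=\emptyset\}$, where $\gamma$ runs over all curves. The curves $\gamma$ indexing a countable subcover form a net.
\end{proof}

\subsection{Distance and covers.}
An \emph{elevation} of a curve to a finite cover is a component of its preimage. The next lemma is Hempel's argument \cite{Hem01}, applied to actual curves.

\begin{lemma}\label{lem_hempel}
Suppose that $g\geq2$, and let $c_0,\dots,c_k$ be an edge path in $\Cd(S)$ with $k\geq1$. Then $c_0$ and $c_k$ have disjoint elevations to some connected cover of degree at most $2^{k-1}$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all surfaces at once. The case $k=1$ is trivial, so let $k\geq2$. If $c_0\cap c_2=\emptyset$, we delete $c_1$ from the path.

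Otherwise $c_0\cup c_2$ is connected, and we may assume that $c_1$ is non-separating. Indeed, if $c_1$ separates, then the side not containing $c_0\cup c_2$ has positive genus, and we replace $c_1$ by a non-separating curve there. Glue two copies of $S$ cut along $c_1$ to form a connected double cover. Lift $c_0$ to the first copy and $c_2$ to the second. These lifts are disjoint. Followed by arbitrary elevations of $c_3,\dots,c_k$, they form an edge path of length $k-1$, to which the induction hypothesis applies.
\end{proof}

\subsection{Pseudo-Anosov maps.}\label{subsec_pA}
Let $\varphi$ be a pseudo-Anosov homeomorphism of $S$ relative to a finite set $P$. The set $P$ may be empty if $g\geq2$, and we require $|P|\geq2$ if $g=1$. Thus $S$ carries a singular flat metric with a horizontal and a vertical foliation, cone angle $\pi$ being allowed only at $P$. The map $\varphi$ multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $\lambda^{-1}$.

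Let $\Sigma$ be the union of $P$ and the set of cone points. Horizontal and vertical \emph{segments} are understood to have positive length and to avoid $\Sigma$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The map $\varphi$ is loxodromic on $\Cd(S)$ \cite{BHW22,BHMMW22}. We denote its translation length by $\tau$.
\item\label{F2} For each vertical segment $J$ there is $\ell$ such that every horizontal segment of length at least $\ell$ meets $J$, and likewise with the two directions exchanged. This is the minimality of the invariant foliations \cite{FLP79}.
\item\label{F3} Property \ref{F2} also holds in every connected finite cover of $S$ branched over a subset of $P$. Indeed, there are only finitely many such covers of each degree, so a power of $\varphi$ lifts, and the lift is pseudo-Anosov.
\item\label{F4} One can choose $\varphi$ in the identity component $\homeo_0(S)$. By Kra's theorem \cite{Kra81}, it suffices to push a point along a filling loop of $S$, or of the once-punctured torus if $g=1$.
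\end{enumerate}

We fix a curve $o$ that avoids $\Sigma$ and contains a vertical segment $I$. Every isotopy class contains such a curve. Put
\[
o_n=\varphi^{-n}(o),\qquad \xi=\lim_{n\to+\infty}o_n\in\partial\Cd(S).
\]
By \ref{F1} and \eqref{eq_lox}, the sequence $(o_n)_{n\geq0}$ is a $(\tau,K)$-ray for some $K\geq2$. The curve $o_n$ contains the vertical segment $\varphi^{-n}(I)$, of length $\lambda^n|I|$.

\begin{definition}[Crossing]
A \emph{rectangle} of width $w>0$ and height $h\geq0$ is a locally isometric map $[0,w]\times[0,h]\to S-\Sigma$ that respects the horizontal and vertical directions. It need not be injective. A curve \emph{crosses} the rectangle if it contains the image of a path in $[0,w]\times[0,h]$ joining the two vertical sides.
\end{definition}

\begin{proposition}\label{prop_cross}
For every $k$ there is $W$ such that $\dd(o,\beta)>k$ for every curve $\beta$ that crosses a rectangle of width at least $W$ and height at most $1/W$.
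\end{proposition}

\begin{proof}
We may assume that $k\geq2$ is an integer. Suppose first that $g\geq2$, and let $\mathcal{S}$ be the finite family of connected covers of $S$ of degree at most $2^k$. By \ref{F3}, we can choose $W\geq3/|I|$ so that, in each member of $\mathcal{S}$, every horizontal segment of length at least $W$ meets the middle third of every lift of $I$.

Let $\beta$ cross a rectangle as in the statement. Take $S'\in\mathcal{S}$ and any elevations $o'$ and $\beta'$ of $o$ and $\beta$ to $S'$. Then $o'$ contains a lift $I'$ of $I$, and $\beta'$ crosses a lift of the rectangle. The bottom side of this lift meets the middle third of $I'$. Since the height is at most $|I|/3$, an entire vertical fibre of the lifted rectangle is mapped into $I'$. The crossing path meets this fibre, so $o'\cap\beta'\neq\emptyset$. Lemma \ref{lem_hempel} now shows that $\dd(o,\beta)>k$.

Suppose next that $g=1$. Let $\widehat S$ be a double cover branched over two points of $P$; it has genus two. Let $\mathcal{S}$ be the family of connected covers of $\widehat S$ of degree at most $2^{2k}$, and choose $W$ as above. Assume that $o$ and $\beta$ are joined by a path of length at most $k$. Applying a homeomorphism supported near the branch points, away from $o$ and from the rectangle, we arrange that all curves of the path miss the branch points.

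Choose an elevation to $\widehat S$ of each of these curves. The elevations are non-trivial in homology, and consecutive ones have at most two common points. Two curves in $\widehat S$ with one or two common points are at distance at most $2$. Indeed, their union is a connected graph of Euler characteristic at least $-2=\chi(\widehat S)$, so some complementary component is not a disc, and this component contains an essential curve. Lemma \ref{lem_hempel} therefore gives disjoint elevations of $o$ and $\beta$ to a member of $\mathcal{S}$. This is impossible, by the same argument as before.
\end{proof}

\section{Distance formula}\label{sec-4}

\subsection{Shears.}
We keep the notation of \S\ref{subsec_pA}. Choose an embedded rectangle $R$ disjoint from $o$. After shrinking it and rescaling the flat metric, we identify it with $[-4,4]\times[0,1]$.

Let $\kappa\colon\mathbb{R}\to[0,1]$ be a smooth function that is supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. Let $(\Phi_t)$ be the flow of the vector field $\kappa(x)\,\partial_x$. For $u\in E$, define
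\[
\psi_u(x,y)=\big(\Phi_{u(y)}(x),\,y\big)\qquad\text{for }(x,y)\in R.
\]
This map is the identity on $\partial R$, and we extend it by the identity to $S$. Then $u\mapsto\psi_u$ is a homomorphism from $E$ to $\homeo_0(S)$, and $\psi_u(o)=o$. Each point is moved horizontally through a distance of at most $\|u\|$, and
\begin{equation}\label{eq_shear}
\psi_u(x,y)=(x+u(y),\,y)\qquad\text{if }|x|\leq1\text{ and }\|u\|\leq2.
\end{equation}

For $u\in\BB$ and an integer $n\geq0$, set
\[
\gamma(u,n)=\psi_u(o_n),\qquad \xi_u=\psi_u(\xi).
\]

\begin{theorem}[Distance formula]\label{thm_formula}
Let $u,v\in\BB$, and put $N=\log_\lambda(1/\|u-v\|)$, with $N=\infty$ if $u=v$. For all $m,n\geq0$,
\begin{align}
\dd\big(\gamma(u,m),\gamma(v,n)\big)&=\tau\big(m+n-2\min\{m,n,N\}\big)+O(1),\label{eq_formula}\\
\langle\xi_u,\xi_v\rangle_o&=\tau N+O(1).\label{eq_formula_bd}
\end{align}
The errors are bounded independently of $u$, $v$, $m$ and $n$.
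\end{theorem}

\subsection{Two estimates.}
The effect of $\psi_u$ on $o_n$ is governed by the single number $\lambda^n\|u\|$. Let $\varepsilon$ be the constant given by Lemma \ref{lem_near} for $o$ and the flat metric.

\begin{lemma}\label{lem_small}
If $\lambda^n\|u\|\leq\varepsilon$, then $\dd(o_n,\psi_uo_n)\leq2$.
\end{lemma}

\begin{proof}
The conjugate $\varphi^n\psi_u\varphi^{-n}$ moves each point by at most $\lambda^n\|u\|$, and $\dd(o_n,\psi_uo_n)=\dd(o,\varphi^n\psi_u\varphi^{-n}o)$.
\end{proof}

\begin{lemma}\label{lem_large}
For every $k$ there is $A\geq2$ such that $\dd(o_n,\psi_uo_n)>k$ whenever $\|u\|\leq2$ and $\lambda^n\|u\|\geq A$.
\end{lemma}

\begin{proof}
Let $W$ be given by Proposition \ref{prop_cross}, and let $\ell$ be given by \ref{F2} for the horizontal segment $[-1,1]\times\{\frac12\}\subset R$. Choose $A\geq\max\{2,2W\}$ such that $A|I|/2\geq\ell+2$. The hypotheses imply that $\lambda^n\geq A/2$.

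The segment $\varphi^{-n}(I)\subset o_n$ has length at least $\ell+2$. It therefore meets $[-1,1]\times\{\frac12\}$ at a point which is at least $1$ away from both of its ends. So $o_n$ contains a whole fibre $\{x\}\times[0,1]$ with $|x|\leq1$. By \eqref{eq_shear}, the curve $\psi_u(o_n)$ contains the path $y\mapsto(x+u(y),y)$.

Choose $y_1$ with $|u(y_1)|=\|u\|$, and let $y_0$ be the last zero of $u$ before $y_1$. On $[y_0,y_1]$, this path joins the fibres of $R$ over $x$ and $x+u(y_1)$, and stays between them. Hence $\psi_u(o_n)$ crosses a rectangle of width $\|u\|$ and height $1$.

It follows that $\varphi^n\psi_u(o_n)$ crosses a rectangle of width $\lambda^n\|u\|\geq W$ and height $\lambda^{-n}\leq1/W$. By Proposition \ref{prop_cross},
\[
\dd(o_n,\psi_uo_n)=\dd(o,\varphi^n\psi_uo_n)>k.\qedhere
\]
\end{proof}

\subsection{Proof of the distance formula.}
It remains to locate the branching time of two rays.

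\begin{proof}[Proof of Theorem \ref{thm_formula}]
Put $w=v-u$, so that $\|w\|\leq2$. After applying the isometry $\psi_{-u}$, which fixes $o$, we have to compare the $(\tau,K)$-rays $(o_n)$ and $(\psi_wo_n)$. The case $w=0$ is \eqref{eq_lox}, so assume that $w\neq0$. Let $T$ and $K'$ be as in Lemma \ref{lem_rays}, and note that $K'$ does not depend on $w$. It suffices to show that $T=N+O(1)$.

Let $n_1=\lfloor N+\log_\lambda\varepsilon\rfloor$. If $n_1\geq0$, then Lemma \ref{lem_small} and \eqref{eq_test} give $T\geq n_1-O(1)$. If $n_1<0$, the same inequality holds because $T\geq0$.

Let $A$ be given by Lemma \ref{lem_large} for $k=K'$, and let $n_2=\lceil N+\log_\lambda A\rceil\geq0$. Then $\dd(o_{n_2},\psi_wo_{n_2})>K'$, so $T<n_2$ by \eqref{eq_test}. Since $n_1$ and $n_2$ are both $N+O(1)$, the proof is complete.
\end{proof}

\section{Universality properties}\label{sec-5}

\subsection{Hyperbolic spaces.}
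In this section we take $\varphi\in\homeo_0(S)$, as allowed by \ref{F4}. All the curves $\gamma(u,n)$ are then isotopic to $o$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put
\[
a=\lambda^{1/\tau},\qquad\delta_0=\tau\log_\lambda2,
\]
so that $a^{\delta_0}=2$. Let $X$ be separable and $\delta_0$-hyperbolic. Moving each point by at most $1$ into a countable dense subset changes distances by at most $2$. We may therefore assume that $X$ is countable.

Fix $p\in X$, let $(u_x)_{x\in X}$ be given by Lemma \ref{lem_encode}, and define
\[
n_x=\big\lfloor d_X(p,x)/\tau\big\rfloor,\qquad F(x)=\gamma(u_x,n_x).
\]
Let $x\neq y$ and $N=\log_\lambda(1/\|u_x-u_y\|)$. By Lemma \ref{lem_encode},
\[
\tau N=\log_a\frac1{\|u_x-u_y\|}=\langle x,y\rangle_p+O(1).
\]
The product $\langle x,y\rangle_p$ is at most $d_X(p,x)$ and at most $d_X(p,y)$. Hence $\tau\min\{n_x,n_y,N\}=\langle x,y\rangle_p+O(1)$, and \eqref{eq_formula} becomes
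\begin{align*}
\dd\big(F(x),F(y)\big)&=d_X(p,x)+d_X(p,y)-2\langle x,y\rangle_p+O(1)\\
&=d_X(x,y)+O(1).
\end{align*}
None of the errors depends on $X$, and all the curves $F(x)$ are isotopic to $o$.

Finally, there are only finitely many $\homeo(S)$-orbits of curves. We carry out the construction with one curve $o$ from each orbit, and take the largest of the resulting constants. Composing $F$ with a homeomorphism then places its image in any prescribed isotopy class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_char}]
If $X$ is hyperbolic and has a countable net, rescale the net so that it is $\delta_0$-hyperbolic, and apply Theorem \ref{thm_main}.

Conversely, a geodesic space that embeds quasi-isometrically in a geodesic hyperbolic space is hyperbolic \cite[Theorem III.H.1.9]{BH99}. By Lemma \ref{lem_near}, the graph $\Cd(S)$ is a countable union of uniformly bounded sets. Their preimages are uniformly bounded, and choosing a point in each non-empty preimage gives a countable net.

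The last assertion holds because every fine curve graph satisfies both conditions.
\end{proof}

\begin{remark}\label{rem_scale}
Theorem \ref{thm_main} fails if $\delta_0$ is too large. Suppose that the hyperbolic plane, with its distances multiplied by $s$, embeds in $\Cd(S)$ with bounded additive error. By \eqref{eq_visual}, a visual metric on $\partial\Cd(S)$ pulls back to a metric on the circle comparable to $|z-z'|^{s\log b}$. Subdividing an arc and using the triangle inequality shows that $s\log b\leq1$.
\end{remark}

\subsection{Subsets of the boundary.}
Combining \eqref{eq_formula_bd} with \eqref{eq_visual}, we obtain
\begin{equation}\label{eq_snow}
\rho_{o,b}(\xi_u,\xi_v)\asymp\|u-v\|^\alpha\quad\text{for }u,v\in\BB,
\qquad\text{where }\alpha=\frac{\tau\log b}{\log\lambda}.
\end{equation}
A change of base point only affects the implied constants.

\begin{proof}[Proof of Theorem \ref{thm_boundary}]
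The action of $\homeo(S)$ on $\partial\Cd(S)$ is minimal. This is shown in \cite[Section 6]{LT24} for $g\geq2$. It holds for the same reason when $g=1$: the action on the graph is cobounded and of general type \cite{BHW22}, so \cite[Corollary 7.4.3]{DSU17} applies.

Choose $f\in\homeo(S)$ with $f(\xi)\in U$. The map $f$ is bi-Lipschitz on the boundary and $\xi_0=\xi$, so $f(\xi_u)\in U$ for all $u$ in some ball $r\BB$ with $0<r\leq1$. By Lemma \ref{lem_BM}, a rescaled copy of $Z$ lies in $r\BB$. The first assertion now follows from \eqref{eq_snow}.

A map $e$ as in the statement is quasisymmetric. Conversely, quasisymmetric homeomorphisms preserve boundedness and separability, so it remains to see that $\partial\Cd(S)$ has both properties. It is bounded by \eqref{eq_visual}. For each $n$, it is covered by the sets $\{\eta:\langle c,\eta\rangle_o\geq n\}$, where $c$ runs over a countable net. These sets have diameter $O(b^{-n})$, so the boundary is separable.
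\end{proof}

\subsection{Application: coarse embeddings.}
A map $F$ between metric spaces is a \emph{coarse embedding} if $\omega_-(d(x,y))\leq d(F(x),F(y))\leq\omega_+(d(x,y))$ for two non-decreasing real functions $\omega_\pm$ tending to infinity. We use the well-known fact that taking a logarithm makes any metric hyperbolic.

\begin{lemma}\label{lem_log}
For every metric space $(Z,d)$, the metric $\log_2(1+d)$ is $1$-hyperbolic.
\end{lemma}

\begin{proof}
The function $Q=1+d$ satisfies the triangle inequality. Given $x,y,z,w$, we may assume by symmetry that $Q(x,z)$ is the least of $Q(x,z)$, $Q(x,w)$, $Q(y,z)$ and $Q(y,w)$. Then $Q(x,y)\leq2Q(y,z)$ and $Q(z,w)\leq2Q(x,w)$. Multiplying and taking logarithms gives \eqref{eq_four} with $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_coarse}]
Let $Z$ be separable. Lemma \ref{lem_log} and Theorem \ref{thm_main} give a map $F\colon Z\to\Cd(S)$ with
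\[
\big|\dd\big(F(z),F(z')\big)-\delta_0\log_2\big(1+d_Z(z,z')\big)\big|\leq C.
\]
This is a coarse embedding.

Kalton proved that $c_0$ embeds coarsely in no reflexive Banach space \cite{Kal07}. Eskenazis, Mendel and Naor proved that $\ell_3$ embeds coarsely in no CAT(0) space \cite{EMN19}. Both spaces are separable, so $\Cd(S)$ embeds coarsely in none of these targets, which include Hilbert spaces. The case of $L^1$ follows, since $L^1$ with the square root of its metric is isometric to a subset of a Hilbert space.
\end{proof}

\subsection{Application: punctured surfaces.}
Let $g\geq2$ and let $Q\subset S$ be finite. The \emph{surviving curve graph} $\mathcal{C}^s(S-Q)$ is the subgraph of the classical curve graph of $S-Q$ spanned by the classes that remain essential in $S$, with its own path metric. These graphs are uniformly hyperbolic; see \cite{BHW22}. Up to a fixed rescaling and a fixed error, hyperbolicity is the only restriction on their finite subsets that holds independently of $Q$.

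\begin{corollary}\label{cor_punctured}
Let $g\geq2$, and let $X$ be a finite $\delta_0$-hyperbolic metric space. If $|Q|$ is large enough, then $X$ embeds in $\mathcal{C}^s(S-Q)$ with additive error at most $C+2$.
\end{corollary}

\begin{proof}
Replace each curve $F(x)$ of Theorem \ref{thm_main} by a smooth curve disjoint from it, so that the new curves are distinct and pairwise transverse. Distances change by at most $2$. Let $Q$ be any finite set that misses the new curves and meets every component of the complement of their union. The curves are then pairwise in minimal position in $S-Q$. For such curves, the distances in $\Cd(S)$ and in $\mathcal{C}^s(S-Q)$ agree \cite[Lemma 3.4]{BHW22}. Finally, the graph $\mathcal{C}^s(S-Q)$ depends only on $|Q|$, up to isomorphism.
\end{proof}

\section{Group action and the uniform metric}\label{sec-6}

In this section we assume that $g\geq2$ and $P=\emptyset$, and we keep the remaining notation of \S\ref{subsec_pA}. The flat metric lifts to a proper CAT(0) metric $D$ on the universal cover $\wt S$, and geodesics for this metric can be extended indefinitely.

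For $x,y\in\wt S$, let $\hor(x,y)$ and $\ver(x,y)$ be the total horizontal and vertical variations of the geodesic $[x,y]$. Then
\[
\max\{\hor,\ver\}\leq D\leq\hor+\ver.
\]
Recall that $\hor$ is the pull-back of the metric of the $\mathbb{R}$-tree of vertical leaves, and that geodesics of $\wt S$ project monotonically onto segments of this tree; see for instance \cite[Section 2]{BHW24} for this setting. Here a singular leaf is taken with all of its prongs. In particular, vertical leaves and closed $\hor$-balls are closed and convex. A non-singular leaf is a geodesic line separating $\wt S$ into two convex sides.

Each $\psi\in\homeo_0(S)$ has a unique lift $\wt\psi$ commuting with the deck group. Put
\[
|\psi|=\sup_{x\in\wt S}D(x,\wt\psi x),\qquad
|\psi|_{\hor}=\sup_{x\in\wt S}\hor(x,\wt\psi x),
\]
and define $|\psi|_{\ver}$ in the same way. Then
\begin{equation}\label{eq_conj}
|\varphi^n\psi\varphi^{-n}|_{\hor}=\lambda^n|\psi|_{\hor},\qquad
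|\varphi^n\psi\varphi^{-n}|_{\ver}=\lambda^{-n}|\psi|_{\ver}.
\end{equation}

We need a substitute for Lemma \ref{lem_large}. The first step is to find rectangles crossed by an arbitrary path.

\begin{lemma}\label{lem_rectangle}
Let $p\in\wt S$ and $r,\theta>0$. There is $\eta>0$ such that every path in the closed ball $B(p,r)$ of $\hor$-diameter at least $\theta$ crosses a rectangle in $\wt S$ of width $\eta$ and height at most $2r$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of cone points in $B(p,r+1)$, and put $\eta=\min\{\frac12,\frac{\theta}{6\nu+7}\}$. Let $c$ be a path as in the statement. For some point $z_0$ of $c$, the function $\hor(z_0,\cdot)$ takes every value in $[0,\theta]$ on $c$. So there is a point $y$ of $c$ where its value differs by more than $3\eta$ from $0$ and from its values at the $\nu$ cone points.

The convex set
\[
Y=\{z\in B(p,r+1):\hor(y,z)\leq3\eta\}
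\]
then contains neither $z_0$ nor any cone point. The developing map identifies it isometrically with a convex subset of the Euclidean plane. We place $y$ at the origin, so that $\hor(y,\cdot)$ is the absolute value of the first coordinate.

Follow $c$ from $y$ towards $z_0$ until $\hor(y,\cdot)$ first equals $\eta$. Call this subpath $c'$, and let $J$ be the range of its second coordinate, an interval of length at most $2r$. Horizontal segments of length $2\eta$ issuing from $c'$ stay in $Y$, so $Y$ contains $[-\eta,\eta]\times J$. A subpath of $c'$ crosses the left or the right half of this rectangle.
\end{proof}

\begin{proposition}\label{prop_proper}
Let $\psi_j\in\homeo_0(S)$ satisfy $|\psi_j|\leq1$, and let $L_j\to+\infty$. If the distances $\dd(o_{L_j},\psi_jo_{L_j})$ are bounded, then $|\psi_j|_{\hor}\to0$.
\end{proposition}

\begin{proof}
We first observe the following.
\begin{enumerate}[label=$(*)$]
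\item\label{star} If $c_j$ is a path in the preimage of $\psi_j(o_{L_j})$, and all the $c_j$ lie in one ball of $\wt S$, then their $\hor$-diameters tend to $0$.
\end{enumerate}
Otherwise, by Lemma \ref{lem_rectangle}, infinitely many of the curves $\psi_j(o_{L_j})$ cross rectangles of fixed width and bounded height. After applying $\varphi^{L_j}$, the widths tend to infinity and the heights tend to $0$, while the curves stay within bounded distance of $o$. This contradicts Proposition \ref{prop_cross}.

Suppose that the proposition fails. Passing to a subsequence and using the deck group, we find points $x_j\to x$ with $\wt\psi_jx_j\to x'$ and $\hor(x,x')>0$. Only countably many leaves are singular, so some non-singular vertical leaf $\Lambda$ separates $x$ from $x'$. Parametrise $\Lambda$ by arc length.

By \ref{F2}, the middle thirds of the segments $\varphi^{-L_j}(I)$ become dense in $S$. Hence the preimage of $o_{L_j}$ contains a vertical segment $\ell_j\colon[-M_j,M_j]\to\wt S$, parametrised by arc length, such that $M_j\to\infty$ and $\ell_j\to\Lambda$ uniformly on compact sets.

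\smallskip
\emph{Step 1: for each $M$, the arcs $\wt\psi_j\ell_j([-M,M])$ accumulate only on $\Lambda$.}
After passing to a subsequence, $\wt\psi_j\ell_j(0)$ converges to a point of some vertical leaf $\Lambda'$. By \ref{star}, for every $M$, all accumulation points of these arcs lie in $\Lambda'$. Since $|\psi_j|\leq1$, the convex function $t\mapsto D(\Lambda(t),\Lambda')$ is bounded by $1$, and is therefore constant.

If this constant were positive, then $\Lambda$ would bound a flat strip \cite[II.2.12]{BH99}. The central line of the strip would be a vertical leaf staying a definite distance away from all cone points. As $S$ has a cone point, this contradicts \ref{F2}. Hence $\Lambda'=\Lambda$.

\smallskip
\emph{Step 2: the point $x$ cannot change sides.}
Choose $y$ on the same side of $\Lambda$ as $x'$, with $D(y,\Lambda)>1$. After passing to a further subsequence, $\wt\psi_jy$ converges to a point $y'$ on that side. Let $B$ be a ball containing the $2$-neighbourhood of $[x,y]$. Choose $M$ so that $D(\Lambda(t),B)>2$ for $|t|\geq M$, and put $\sigma_j=\wt\psi_j\ell_j([-M,M])$. For large $j$, both endpoints of $\sigma_j$ lie outside $B$.

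The geodesic $[x,y]$ meets $\Lambda$ once, transversely. So for large $j$, the geodesic $[x_j,y]$ meets $\ell_j([-M,M])$ once, transversely. Thus the arc $\wt\psi_j([x_j,y])\subset B$ meets $\sigma_j$ in exactly one point, where it passes from one side to the other.

Close this arc up with the geodesic joining its endpoints. These geodesics converge to $[x',y']$, which is disjoint from $\Lambda$, so by Step 1 they miss $\sigma_j$ for large $j$. We obtain a loop in $B$ with odd intersection number with $\sigma_j$. But this loop is contractible in $B$, and $B$ contains neither endpoint of $\sigma_j$. This is a contradiction.
\end{proof}

We can now compute the displacement of $\xi$ under any small homeomorphism. As before, $\varepsilon\in(0,1]$ is given by Lemma \ref{lem_near} for $o$ and the flat metric.

\begin{theorem}\label{thm_general}
For all $\psi\in\homeo_0(S)$ with $|\psi|\leq\varepsilon/2$, we have
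\[
\langle\xi,\psi\xi\rangle_o=\tau\log_\lambda\frac1{|\psi|_{\hor}}+O(1),
\]
where the error is bounded independently of $\psi$.
\end{theorem}

\begin{proof}
Since $\dd(o,\psi o)\leq2$, both $(o_n)$ and $(\psi o_n)$ are $(\tau,K)$-rays. Let $T$ and $K'$ be as in Lemma \ref{lem_rays}. If $n\geq0$ and $\lambda^n|\psi|_{\hor}\leq\varepsilon/2$, then $|\varphi^n\psi\varphi^{-n}|\leq\varepsilon$ by \eqref{eq_conj}. Hence $\dd(o_n,\psi o_n)\leq2$, and $T\geq n-O(1)$ by \eqref{eq_test}. This settles the case $|\psi|_{\hor}=0$, in which both sides of the formula are infinite.

Otherwise, let $n$ be the largest such integer, so that $n=\log_\lambda(1/|\psi|_{\hor})+O(1)$. The map $\psi'=\varphi^n\psi\varphi^{-n}$ satisfies
\[
|\psi'|\leq1\qquad\text{and}\qquad|\psi'|_{\hor}\geq\frac{\varepsilon}{2\lambda}.
\]
By Proposition \ref{prop_proper}, there is a single $L\geq0$ such that every homeomorphism with these two properties moves $o_L$ by more than $K'$. Thus
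\[
\dd(o_{n+L},\psi o_{n+L})=\dd(o_L,\psi'o_L)>K',
\]
and $T<n+L$ by \eqref{eq_test}. We conclude that $T=n+O(1)$, and Lemma \ref{lem_rays} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_action}]
The point $\xi$ is the repelling fixed point $\xi^-$ of $\varphi$. Theorem \ref{thm_general} also applies to $\varphi^{-1}$, with the two foliations exchanged. By \eqref{eq_visual}, whenever $|\psi|$ is small enough,
\[
\rho_{o,b}(\xi^-,\psi\xi^-)+\rho_{o,b}(\xi^+,\psi\xi^+)
\asymp|\psi|_{\hor}^\alpha+|\psi|_{\ver}^\alpha\asymp|\psi|^\alpha.
\]
Let $V$ be a sufficiently small neighbourhood of the identity. Given $f_1,f_2\in V$, apply this estimate to $\psi=f_1f_2^{-1}$. Then $\psi\in\homeo_0(S)$ and $|\psi|=\sup_{x\in S}D(f_1(x),f_2(x))$. Moreover $\dd(o,f_1o)\leq2$, so $f_1$ acts on the boundary by a uniformly bi-Lipschitz map. Therefore
\[
\rho_{o,b}(f_1^{-1}\xi^\pm,f_2^{-1}\xi^\pm)\asymp\rho_{o,b}(\xi^\pm,\psi\xi^\pm),
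\]
and the theorem follows.
\end{proof}

\end{document}
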